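\documentclass{amsart}
\usepackage{amsmath,amssymb}

\begin{document}

\title{A matching criterion for spectrally arbitrary patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $n\times n$ \textit{zero pattern} prescribes the positions of the nonzero entries of a matrix, and it is \textit{spectrally arbitrary} if every monic polynomial of degree $n$ is the characteristic polynomial of such a matrix. We prove that the pattern of a connected graph of even order is spectrally arbitrary over $\mathbb{R}$ whenever the deletion of any vertex leaves a graph with a perfect matching, loops being allowed in matchings. For every tree, we also determine the off-diagonal signs that extend to a spectrally arbitrary sign pattern.
\end{abstract}

\maketitle

Which graphs carry real matrices with every possible spectrum? Here a graph may have loops, and its \textit{pattern} has nonzero entries at $(i,j)$ and $(j,i)$ for every edge $ij$, a nonzero entry at $(i,i)$ for every loop, and zeros elsewhere. The question goes back to~\cite{DJOD}, where the path with a loop at each end, suitably signed, was conjectured to be spectrally arbitrary. This \textit{$T_n$ conjecture} was proved twelve years later by Garnett and Shader~\cite{GS}. Spectrally arbitrary sign patterns have been classified for stars~\cite{MTD} and for trees of order four~\cite{Arav}, and further families can be grown one vertex at a time~\cite{KSVW, ODV}. For a general graph with unrestricted diagonal, a matching with $k$ edges is known to allow any list of \textit{distinct} eigenvalues with $k$ conjugate pairs~\cite{HM}. However, realizing a generic spectrum is much weaker than realizing all of them, as the $8\times 8$ block in Shitov's counterexample~\cite{Sh} to the complex $2n$ conjecture shows.

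This paper gives a combinatorial condition that guarantees all spectra and can be checked in polynomial time. By a \textit{perfect matching} we mean a set of edges and loops covering every vertex exactly once, and we call a graph $G$ \textit{critical} if $G-v$ has a perfect matching for every vertex $v$. Our main result is the following.

\medskip
\noindent\textbf{(A)} \textit{The pattern of a connected critical graph $G$ of even order is spectrally arbitrary over $\mathbb{R}$ and over $\mathbb{C}$. So is every zero pattern containing it, and each of these patterns has a spectrally arbitrary signing. The same is true for a graph $G$ of odd order $n\geqslant3$ if $G$ is a tree with a loop at every leaf, or if $G-v$ is connected and critical for some vertex $v$ adjacent to at least two other vertices.}
\medskip

The zero pattern in the $T_n$ conjecture is the case of a path. Apart from the last clause, the parity assumption cannot be dropped, as we show at the end of the paper. Our second result concerns prescribed signs. Given the signs of the off-diagonal entries in the pattern of a tree, color the vertices in two colors so that adjacent vertices $i,j$ get the same color exactly when the entries $(i,j)$ and $(j,i)$ have the same sign. Call the signed tree \textit{equitable} if the sizes of the color classes differ by at most one.

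\medskip
\noindent\textbf{(B)} \textit{Off-diagonal signs on a tree of order $n\geqslant2$ can be completed by a diagonal to a spectrally arbitrary sign pattern if and only if the tree is equitable.}
\medskip

We prove (A) by cutting the graph into paths and attaching them one by one, each on a much smaller scale than the previous ones. On that scale, the part already built behaves as a single vertex carrying an arbitrary polynomial.

Let us fix the class of matrices on which the induction runs. A real $m\times m$ matrix $N$ is called \textit{good} if it is nilpotent, its principal minors of order $m-1$ are all nonzero, and the characteristic polynomial, as a function of the nonzero entries, has a surjective differential at $N$. The first and third conditions are those of the nilpotent-Jacobian method of~\cite{DJOD}, and they imply the conclusions of (A) for the pattern of $N$. Indeed, we can put small numbers of prescribed signs in any zero positions and then, by the implicit function theorem, adjust the old entries to get any polynomial close to $t^m$. Multiplication of the matrix by a positive number gives all other polynomials. So we are looking for a good matrix whose graph is a spanning subgraph of $G$.

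We need two classical facts about paths. First, a matrix whose graph is a path without loops is nonsingular exactly when its order is even, and a matrix whose graph is a path with a single loop, placed at an end, is always nonsingular. (In the nonsingular cases the determinant has just one nonzero term.) Secondly, call a real monic polynomial \textit{stable} if its roots have negative real parts. A \textit{Schwarz matrix} is a tridiagonal $\ell\times\ell$ matrix with ones above the diagonal, negative numbers $w_1,\ldots,w_{\ell-1}$ below it, and diagonal $(0,\ldots,0,-a)$ with $a>0$. The characteristic polynomial is a diffeomorphism from the set of Schwarz matrices onto the set of stable polynomials of degree $\ell$, the inverse being given by Routh's algorithm (see~\cite{Schwarz, Wall}).

Write $f^*(t)=f(-t)$. Let $H$ be the characteristic polynomial of a Schwarz matrix, and let $U$ be that of the matrix with the first row and column deleted. Then
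\begin{equation}\label{kappa}
UH^*+U^*H=\kappa
\end{equation}
for a constant $\kappa>0$. In fact, the left side is $2a$ for $\ell=1$, and for $\ell>1$ the three-term recurrence shows that it is $-w_1$ times the same expression for the smaller matrix. Since $H$ and $H^*$ are coprime, the linear map
\begin{equation}\label{inj}
V\mapsto VH^*+V^*H\quad\mbox{is injective on polynomials of degree less than $\ell$.}
\end{equation}

Our starting point is that \textit{a path on $m\geqslant2$ vertices with loops at both ends is the graph of a good matrix}. This is essentially the theorem of~\cite{GS}; we include a short proof based on Darlington's method in network synthesis~\cite{Dar}. For a real monic $f$ of degree $m$, the even polynomial $ff^*+1$ is positive on the imaginary axis, so it equals $gg^*$ for a unique stable $g$, which depends smoothly on $f$. For $f=t^m$, the maximum principle applied to $f/g$ gives $|f|<|g|$ in the closed right half-plane. Hence $H=(g+f)/2$ is stable. Also, the coefficients of $g$ are positive, so $(g-f)/2=bV$ with $b>0$ and $V$ monic of degree $m-1$. Both properties persist for $f$ close to $t^m$. We have $b(VH^*+V^*H)=1/2$, so $V=U$ by~\eqref{kappa} and~\eqref{inj}. Therefore $f=H-bU$ is the characteristic polynomial of the Schwarz matrix of $H$ with $b$ inserted at the position $(1,1)$. This matrix depends smoothly on $f$, which proves that the differential is surjective at $f=t^m$. The principal minors of order $m-1$ are nonzero by the first fact above.

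How can a good matrix be enlarged? Let $N$ be good of order $m$. The adjugate of $-N$ has rank one and no zeros on the diagonal, so it equals $xy^\top$ with vectors $x,y$ that have no zero coordinates. For monic $P$ close to $t^m$, we can choose a matrix $X(P)$ with the pattern of $N$ and characteristic polynomial $P$, smoothly in $P$ and with $X(t^m)=N$. Take a monic polynomial $p$ of degree $m$ and real matrices $B,C,D$ of sizes $\ell\times\ell$, $m\times\ell$, $\ell\times m$. For small $\varepsilon$, we define
$$X_\varepsilon=X\bigl(\varepsilon^mp(t/\varepsilon)\bigr),\qquad
M_\varepsilon=\begin{pmatrix}X_\varepsilon&\varepsilon^{m+1}C\\ D&\varepsilon B\end{pmatrix},\qquad k=m+\ell.$$
Taking the Schur complement, we see that $F_\varepsilon(t)=\varepsilon^{-k}\det(\varepsilon tI-M_\varepsilon)$ equals
$$\det(tI-B)\cdot\varepsilon^{-m}\det\bigl(\varepsilon tI-X_\varepsilon-\varepsilon^mC(tI-B)^{-1}D\bigr).$$
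Here $\det(\varepsilon tI-X_\varepsilon)=\varepsilon^mp(t)$. Expanding the last determinant, we conclude that $F_\varepsilon$ extends to $\varepsilon=0$ as a smooth function of $\varepsilon,p,B,C,D$, and
\begin{equation}\label{limit}
F_0=p\cdot\det(tI-B)-c^\top\operatorname{adj}(tI-B)\,d,\qquad c=C^\top y,\quad d=Dx.
\end{equation}
Let $F_0^{(j)}$ be the same expression with the $j$th row and column of $B$ and the $j$th coordinates of $c,d$ deleted. Suppose that $p,B,C,D$ satisfy the following conditions:

\smallskip
(i) $F_0=t^k$, and the differential of $F_0$ with respect to $p$ and the nonzero entries of $B,C,D$ maps onto the polynomials of degree less than $k$;

(ii) $\det B\neq0$, and $F_0^{(j)}(0)\neq0$ for all $j$.
\smallskip

\noindent By (i) and the implicit function theorem, for small $\varepsilon>0$ there are nearby parameters at which $F_\varepsilon=t^k$ and the differential is still surjective. The corresponding $M_\varepsilon$ is nilpotent and satisfies the Jacobian condition. Its principal minors obtained by deleting the $i$th old vertex and the $j$th new vertex are, respectively,
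$$\pm\varepsilon^\ell\bigl(x_iy_i\det B+o(1)\bigr)\qquad\mbox{and}\qquad\pm\varepsilon^{k-1}\bigl(F_0^{(j)}(0)+o(1)\bigr),$$
so $M_\varepsilon$ is good by (ii).

We apply this to two kinds of paths lying outside a vertex set $K$. A \textit{tail} is a path whose first vertex is joined to $K$ and whose last vertex has a loop. An \textit{ear} is a path with a positive even number of vertices both of whose ends are joined to $K$, possibly to the same vertex. When we attach such a path, we use only its edges, one joining edge at each of the indicated ends, and the final loop in the case of a tail.

First, we show that \textit{the graph of a good matrix of order $m$ remains the graph of a good matrix after a tail with $\ell\leqslant m/2$ vertices is attached}. We let $B$ be a Schwarz matrix, so that~\eqref{limit} becomes
$$F_0=pH-\beta U,$$
where $\beta=c_1d_1$ is any nonzero number we like. The roots of $H$ will be $z_j=-e^{\zeta_j}$, where
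\begin{equation}\label{system}
k\zeta_j+\sum_{s=1}^{\ell}\log\bigl(e^{\zeta_j}+e^{\zeta_s}\bigr)=\pi \mathrm{i}\,(2j-\ell-1),\qquad j=1,\ldots,\ell,
\end{equation}
and the logarithm is the principal one. To solve this system, we move the sums to the right, divide by $k$, and get an equation $\zeta=\Phi(\zeta)$. Choose $\theta$ with $\pi(\ell-1)/m<\theta<\pi/2$, and let $\Omega\subset\mathbb{C}^\ell$ be given by $|\operatorname{Re}\zeta_j|<L$ and $|\operatorname{Im}\zeta_j|<\theta$. On $\Omega$, the sum $e^{\zeta_j}+e^{\zeta_s}$ has argument in $(-\theta,\theta)$ and modulus between $2e^{-L}\cos\theta$ and $2e^L$. Thus, for large $L$,
$$|\operatorname{Im}\Phi_j|\leqslant\frac{\pi(\ell-1)+\ell\theta}{k}<\theta,\qquad
|\operatorname{Re}\Phi_j|\leqslant\frac{\ell\,(L+\log(2/\cos\theta))}{k}<L.$$
By the Earle--Hamilton theorem~\cite{EH}, a holomorphic map of a bounded domain into a compact subset of it has a unique fixed point, and its iterates converge to that point. Let $\zeta$ be the fixed point of $\Phi$. The convergence is locally uniform by Montel's theorem, so the powers of $\Phi'(\zeta)$ tend to zero. In particular, the Jacobian matrix $k(I-\Phi'(\zeta))$ of~\eqref{system} is invertible.

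Uniqueness implies that $\zeta_{\ell+1-j}$ is conjugate to $\zeta_j$, and the $\zeta_j$'s are distinct because the right sides in~\eqref{system} are. So $H=\prod(t-z_j)$ is a stable polynomial with simple roots, and exponentiation of~\eqref{system} gives $z_j^kH(-z_j)=\sigma$, where $\sigma=(-1)^{k+\ell+1}$. For this $H$ and all nearby ones, we set $\beta=-\sigma/\kappa$. Then~\eqref{kappa} shows that, at the roots of any such $H$ and for any $p$,
\begin{equation}\label{values}
F_0(z_j)-z_j^k=\frac{\sigma-z_j^kH(-z_j)}{H(-z_j)}.
\end{equation}
Hence our $H$ divides $t^k+\beta U$, and we get $F_0=t^k$ by taking the quotient as $p$. If a first-order variation $(\delta p,\delta H)$ gives $\delta F_0=0$, then both sides of~\eqref{values} vanish to first order. Invertibility of the Jacobian of~\eqref{system} forces $\delta H=0$, and then $\delta p=0$. The pair $(p,H)$ has $k$ parameters, so (i) holds.

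To check (ii), we note that $p(0)H(0)=\beta U(0)\neq0$ by~\eqref{kappa}. The deletion of the $j$th vertex splits the tail into a loopless initial part and a final part, and the latter is nonsingular or empty. So $F_0^{(j)}(0)$ is a nonzero multiple of $p(0)R(0)-\beta\widetilde R(0)$, where $R$ and $\widetilde R$ are the characteristic polynomials of the initial part with and without its first vertex ($R=1$ and $\widetilde R=0$ if $j=1$). Exactly one of $R(0)$ and $\widetilde R(0)$ is nonzero, so (ii) holds as well.

Secondly, we show that \textit{the graph of a good matrix of even order $m$ remains the graph of a good matrix after any ear is attached}. Now $\ell=2h$, and $k$ is even. We let $B$ be tridiagonal with zero diagonal, ones above it, and nonzero numbers $w_1,\ldots,w_{2h-1}$ below it. Let $R$ be its characteristic polynomial, and let $V$ and $W$ be the characteristic polynomials obtained by deleting the first and the last vertex, respectively. Then~\eqref{limit} becomes
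$$F_0=pR-\beta V-\beta'W-\lambda,\qquad\lambda=\gamma+\frac{\beta\beta'w_1\cdots w_{2h-1}}{\gamma},$$
where $\beta=c_1d_1$, $\beta'=c_\ell d_\ell$, $\gamma=c_1d_\ell$ are arbitrary nonzero numbers. As long as $\beta\beta'w_1\cdots w_{2h-1}<0$, the map $\gamma\mapsto\lambda$ is a diffeomorphism from $(0,\infty)$ onto $\mathbb{R}$, so we can treat $\lambda$ as an independent parameter.

Let $H$ be the stable polynomial with roots $-\exp(\pi \mathrm{i}(2j-h-1)/k)$ for $j=1,\ldots,h$. We take $w_1,\ldots,w_{h-1},a$ from its Schwarz matrix and set
$$w_h=a^2,\qquad w_{2h-j}=w_j,\qquad\beta=1,\qquad\beta'=-1,\qquad\lambda=(-1)^h.$$
Then the product of the $w_j$'s is positive, and $V=W$. If $R_j$ is the characteristic polynomial of the leading $j\times j$ block of $B$, then $H=R_h+aR_{h-1}$, and expansion along the middle edge gives
$$R=R_h^2-a^2R_{h-1}^2=(-1)^hHH^*.$$
The coprime polynomials $H$ and $H^*$ divide $t^k+\lambda$, so we get $F_0=t^k$ with $p=(t^k+\lambda)/R$. This $p$ is even, and it is coprime to $R$ because $t^k+\lambda$ has simple roots.

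Variations of $p$ give all multiples of $R$ of degree less than $k$, so it remains to verify (i) modulo $R$. The even residues and the odd residues form two complementary spaces of dimension $h$. If we vary $H$ and keep the above symmetric form of $B$, then $\delta F_0=p\,\delta R$. By~\eqref{inj}, $\delta R$ runs over all even polynomials of degree less than $2h$, so we get all even residues. Next, we vary $\beta$ and make the antisymmetric variations $\delta w_{2h-j}=-\delta w_j$, which gives $h$ parameters in total. The reversal of the path preserves $R$ and interchanges $V$ and $W$, so $\delta R=0$ and $\delta W=-\delta V$. Thus
$$\delta F_0=-V\,\delta\beta-2\,\delta V$$
is an odd polynomial of degree less than $2h$. If it is zero, then $\delta\beta=0$ because $V$ is monic, and so $\delta V=0$. The Euclidean algorithm recovers the $w_j$'s smoothly from $R$ and $V$, so all $\delta w_j$ vanish. We therefore get all odd residues, and (i) holds.

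As for (ii), the matrix $B$ is nonsingular, and the deletion of a vertex splits the ear into two paths, one of odd order and one of even order. The term of $F_0^{(j)}$ that uses the edge joining the odd path to the old graph is nonzero at $t=0$. Every other term is divisible by the characteristic polynomial of the odd path and vanishes there. So (ii) holds.

Now we turn to the combinatorial part, which adapts Lov\'asz's ear decomposition of factor-critical graphs (see~\cite{LP}) to graphs with loops. Let $G$ be connected and critical. We call a vertex set $K$, or a path with this vertex set, \textit{nice} if $G-K$ has a perfect matching. In particular, every single vertex is nice.

\textit{Every nonempty nice set $K\neq V(G)$ has a tail or an ear $Q$ such that $K\cup Q$ is nice.} To see this, take a vertex $v\notin K$ with a neighbor in $K$, and perfect matchings $\mathcal{M}$ of $G-K$ and $\mathcal{M}'$ of $G-v$. Starting from $v$, follow the edges of $\mathcal{M}$ and $\mathcal{M}'$ alternately, and stop when the next one is a loop or leads into $K$. Since $\mathcal{M}'$ does not cover $v$, the visited vertices form a path $Q$. In the first case $Q$ is a tail. In the second case the next edge belongs to $\mathcal{M}'$, so $Q$ is an ear. In both cases no edge of $\mathcal{M}$ leaves $Q$, so $K\cup Q$ is nice.

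It follows that, \textit{for every nonempty nice $K$ and every vertex $z\notin K$ with a loop, there is a tail $Q$ ending at $z$ such that $K\cup Q$ is nice.} Indeed, repeating the previous step, we split $G-K$ into a sequence of tails and ears. We start at $z$ and walk along the piece containing it. In a tail we walk to the first vertex, and in an ear we walk to that end for which an even number of its vertices remains unvisited. Then we step along the joining edge into an earlier piece and continue in the same way until the next step leads into $K$. The unvisited part of every piece is a path of even order or a path with a loop at its end, so it has a perfect matching. The visited vertices, in reverse order, form the desired tail.

We can now prove (A). Let $G$ be connected, critical, and of even order. Every perfect matching of every $G-v$ contains a loop, so $G$ has at least two loops. By the preceding paragraph, there is a nice path whose two distinct ends have loops. Let $P$ be a longest such path, and let $m_0$ be its order. Starting from $K=P$, we add tails as in the preceding paragraph until $K$ contains all vertices with loops.

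Suppose that one of these tails has $\ell$ vertices. At the moment when it is added, we walk from its loop back along the tails to $P$, and then along $P$ to the farther end. We get a path with loops at both ends and with at least $\ell+(m_0+1)/2$ vertices. It is nice, because the unvisited parts of $P$ and of the tails are paths ending in loops, and the rest of $G$ has a perfect matching. By the choice of $P$, we have $\ell<m_0/2$. So all our tails are short enough to be attached, and we get a good matrix on $K$. The graph $G-K$ has a perfect matching and no loops. Hence $|K|$ is even, and the remaining vertices can be added as a sequence of ears. This gives a good matrix whose graph is a spanning subgraph of $G$, as required.

The two cases of odd order are now easy. A tree with loops at all leaves is critical: if we root it at $v$, then $G-v$ splits into paths going down to leaves. It has at least two loops, and the above process ends before any ear is needed, since a subtree containing all leaves is the whole tree. So parity plays no role here. In the other case, we take a good matrix for $G-v$ and use~\eqref{limit} with $B=(0)$, joining $v$ to two of its neighbors (compare the extensions in~\cite{KSVW}). Then $F_0=tp-cd$. We take $p=t^{n-1}$ and choose the four new nonzero entries so that $c=0$ and $d\neq0$. Condition (i) holds, which is all that the nilpotent-Jacobian method needs. The proof of (A) is complete.

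Let us record some consequences. Take a loopless graph of order $n\geqslant4$ in which the deletion of any two vertices (for even $n$) or any three vertices (for odd $n$) leaves a perfect matching, and add loops in any way. Then \textit{the resulting pattern is spectrally arbitrary if and only if there are at least two loops}. With fewer loops, the trace is always zero or never zero. With two loops and $n$ even, the graph is connected and critical, because in $G-v$ we can use a loop at some $u\neq v$ and match the other vertices by edges. For odd $n$, this applies after the deletion of any vertex other than two chosen vertices with loops, and the last clause of (A) finishes the argument. Next, \textit{every fully indecomposable symmetric pattern of even order whose graph is bipartite apart from its loops is spectrally arbitrary}, since a nonzero term of a principal minor of such a pattern yields a perfect matching. Finally, every connected graph of order $n\geqslant2$ with loops at all vertices contains a spanning tree as in (A), so its pattern is spectrally arbitrary.

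We proceed with (B). If a real matrix $A$ has the given tree signs, then $JA$ is symmetric for a nonsingular real diagonal matrix $J$ whose signs are the colors. The sum of the root subspaces of $A$ for the eigenvalues in the open upper half-plane is totally isotropic for the Hermitian form $J$. So the number of these eigenvalues is at most the size of the smaller color class. A spectrally arbitrary pattern allows $\lfloor n/2\rfloor$ of them, so the tree must be equitable.

Conversely, we construct by induction a good matrix with any given equitable coloring; conjugation by a diagonal matrix of $\pm1$'s then produces the prescribed signs. To start, we count the $1\times1$ zero matrix as good, its entry being allowed to vary. Join two good matrices $N_1,N_2$ of orders $m_1+m_2=n$ by an edge whose two entries have product $b$. After perturbing the blocks, we get the characteristic polynomial $P_1P_2-bQ_1Q_2$, where $P_s$ and $Q_s$ correspond to the $s$th block with and without the end of the new edge. Let $q_s\neq0$ be the value of $Q_s(0)$ at $N_s$, and take
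$$P_s=\varepsilon^{m_s}p_s(t/\varepsilon),\qquad b=\frac{\varepsilon^n\beta}{q_1q_2},\qquad\beta=\pm1.$$
The same rescaling as before has the limit $F_0=p_1p_2-\beta$. If $t^n+\beta=p_1p_2$ over $\mathbb{R}$, then the factors are coprime, so the differential of $F_0$ is surjective. The implicit function theorem gives a nilpotent matrix with the Jacobian condition, and a block of order one receives a nonzero loop because $p_s(0)\neq0$. Deleting a vertex of the first block leaves the minor $\pm\varepsilon^{m_2}(q\,p_2(0)+o(1))$, where $q\neq0$ is the corresponding minor of $N_1$. The second block is similar, so the new matrix is good.

If $n\geqslant3$ is odd, we give the vertices weights $\pm1$ according to their colors, with total weight $1$. Some edge cuts off a subtree of weight $0$. Otherwise every edge has exactly one side of negative weight, and we direct it away from that side; all branches at a sink are then negative, so the total weight is at most $0$. Both sides of the edge we have found are equitable. Since $n$ is odd, $t^n+\beta$ has real factors of the required degrees for either sign of $\beta$, so $b$ can be given the prescribed sign. If $n$ is even, we cut off a leaf, which leaves an equitable tree, and use the factor $t-1$ of $t^n-1$. The sign pattern of the resulting good matrix is spectrally arbitrary, so its coloring is equitable. Only one color of the leaf makes it so, and this is the prescribed one. This proves (B).

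Of course, the sufficiency in (B) extends to any graph with an equitable spanning tree. In particular, \textit{off-diagonal signs on a $2$-connected graph can always be completed to a spectrally arbitrary sign pattern if some cycle has an odd number of edges whose two entries have opposite signs}. Indeed, Lov\'asz~\cite{Lov} proved that, for any vertex $r$ of a $2$-connected graph, any two spanning trees are linked by moves each of which reattaches one leaf other than $r$. Such a move recolors at most one vertex. If no spanning tree is equitable, then whether $r$ lies in the larger color class does not depend on the tree. As $r$ is arbitrary, all spanning trees then define the same partition into color classes. Every edge lies in a spanning tree, so the edges with opposite signs form a cut, and every cycle contains an even number of them.

We finish with the limits of (A), which is not a complete classification. Criticality is not necessary: take the path $1,2,3,4$ with loops at $1$ and $4$, and add a vertex adjacent to $1$ and $3$. The last clause of (A) applies, although the deletion of $1$ leaves no perfect matching. More surprisingly, connectedness, criticality, and two loops do not suffice in odd order. Take a loopless $5$-cycle, and attach two leaves with loops to one of its vertices. This graph is critical. A matrix with its pattern and zero trace has loops $a$ and $-a$, and its characteristic polynomial is
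$$(t^2-a^2)Z-(bt+e)R.$$
Here $b,e$ are constants, the polynomial $Z$ of the cycle is an odd polynomial plus a constant $\lambda$, and $R$ is an even monic polynomial of degree four. The even part $\lambda(t^2-a^2)-eR$ cannot be equal to $1$, so $t^7+1$ is not realized. We do not know whether cut vertices are responsible for all such obstructions, that is, whether every $2$-connected graph with at least two loops and a perfect matching has a spectrally arbitrary pattern.

\end{document}
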